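\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\zit{\mathbb{Z}}
\def\ppit{\mathbb{P}}
\def\qit{\mathbb{Q}}
\def\cit{\mathbb{C}}
\def\hit{\mathbb{H}}

\newcommand{\qed}{\hfill~~\mbox{$\Box$}}
\newenvironment{proof}{\smallskip\noindent{\bf Proof.~}}{\qed\bigskip}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{{\bf Homogeneous primitive forms: existence for tame Laurent polynomials, failure for polynomials}\thanks{Key words: Gauss-Manin systems, Brieskorn lattice, primitive forms, Frobenius manifolds. AMS classification: 32S40, 32S30, 53D45.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f$ be a regular function with isolated critical points on a smooth affine variety $U$ of dimension $n$, and let $\tilde M$ be the base of its universal unfolding. K. Saito's method makes $\tilde M$ a Frobenius manifold once two objects are found. The first is a solution of the Birkhoff problem for the Brieskorn lattice $G_0$ of $f$. The second is a section which is {\em homogeneous} for this solution and {\em primitive}, that is, nonzero at every critical point. For a germ of function, the section of smallest degree has both properties. In the global situation that section may vanish at some of the critical points, and the existence of the second object becomes a real question.

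Douai and Sabbah [DoSa] solved it for Laurent polynomials which are convenient and nondegenerate with respect to their Newton polyhedron. Douai [D1, theorem 4.1.2] then gave a more algebraic construction, based on the theorem of Hertling and Manin [HeMa], under the further hypothesis that the Jacobian algebra is generated by subdiagram elements. He showed in [D2] that the result does not depend on the generators. In the introduction of [D1], a statement without nondegeneracy is regarded as out of reach. For convenient nondegenerate polynomials on $\cit^n$, existence is known under extra conditions: when the linear forms defining the Newton boundary have nonnegative coefficients [DoSa], or when the volume form has minimal and simple spectral number [D1, 4.2]. The general case is explicitly left open in the introduction of [DoSa].

In this article we call $f$ {\em tame} if $G_0$ is of finite type. No weaker hypothesis is possible, because a solution of the Birkhoff problem is a finite basis of $G_0$. We prove three results.

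\medskip
\noindent $\bullet$ {\em Every tame Laurent polynomial defines a canonical Frobenius manifold, with primitive form $du_1/u_1\wedge\cdots\wedge du_n/u_n$} (corollary \ref{cor:torus}). There is no nondegeneracy or generation hypothesis. More generally, on any $U$, a logarithmic $n$-form which does not vanish at the critical points of a tame function is primitive and homogeneous (theorem \ref{th:log}).

\medskip
\noindent $\bullet$ {\em For every $n\geq 2$, there is a convenient nondegenerate polynomial on $\cit^n$ with no primitive homogeneous section} (theorem \ref{th:counter}). This holds for every solution of the Birkhoff problem whose exponents are the spectrum at infinity, hence for all the solutions used in [DoSa] and [D1]. The question of [DoSa] thus has a negative answer in every dimension except $n=1$.

\medskip
\noindent $\bullet$ {\em For every $n\geq 3$, there is a tame polynomial on $\cit^n$ for which $\tilde M$, with its Euler field, carries no Frobenius structure at all} (theorem \ref{th:none}).

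\medskip
In section 2 we replace the Newton filtration by the Kontsevich complexes. The Hodge theory that we need there is due to Sabbah [Sab2], Esnault, Sabbah and Yu [ESY], and Sabbah and Yu [SY]. Logarithmic volume forms already play a central role in the deformation theory of [KKP]. In section 3 we solve the Birkhoff problem by M. Saito's method [SaM] and extend the solution to the universal unfolding. The formal part of this extension follows [Ba] and [LLS]. For its convergence we borrow from [CCIT] the idea of a Birkhoff factorization with Gevrey estimates. As in [D1], the critical points which escape to infinity never have to be considered. Section 4 contains the construction of Frobenius manifolds and the counterexample in two variables. This example differs in nature from the local ones of [SaM2, section 4], where the difficulties come from solutions whose exponents are not the spectrum. Section 5 gives the example in three variables and says what remains open.\\

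{\bf Notations:} $U$ is a smooth connected affine variety of dimension $n\geq1$, and $f$ is a regular function on $U$ whose critical set $\Sigma$ is finite and nonempty. We put $E_0=\Omega^n(U)/df\wedge\Omega^{n-1}(U)$, $\mu=\dim E_0$ and $\tau=\theta^{-1}$.

\section{The Brieskorn lattice: the tame case}

\subsection{Preliminaries}

The Brieskorn module and the Gauss-Manin system of $f$ are
$$G_0=\frac{\Omega^n(U)[\theta]}{(\theta d-df\wedge)\Omega^{n-1}(U)[\theta]},\qquad G=G_0[\tau],$$
with the connection $\nabla_{\partial_\tau}(\omega\tau^p)=-f\omega\tau^p+p\omega\tau^{p-1}$. We have $G_0/\theta G_0=E_0$. The Koszul complex of $df$ is exact in degrees $<n$, so $G_0$ has no $\theta$-torsion.

The module $G$ is free over $\cit[\theta,\tau]$, of rank $\dim H^n(U,f^{-1}(t))$ for generic $t$. It has a regular singularity at $\tau=0$, with quasi-unipotent monodromy [Sab2]. Put $\check G=\cit((\tau))\otimes G$, and let $H_\beta\subset\check G$ be the generalized eigenspace of $\theta\nabla_{\partial_\theta}$ for the eigenvalue $\beta\in\qit$. Then $\theta H_\beta=H_{\beta+1}$, and each element of $\check G$ is a series $\sum_{\beta\leq\alpha}v_\beta$ with $v_\beta\in H_\beta$, for some $\alpha$. For fixed $\alpha$, the elements of $G$ of this form make up the term $V_\alpha G$ of the Malgrange-Kashiwara filtration. We identify $gr^V_\beta G$ with $H_\beta$, and we write $N$ for the operator equal to $\theta\nabla_{\partial_\theta}-\beta$ on $H_\beta$.

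We say that $f$ is {\em tame} if $G_0$ is of finite type over $\cit[\theta]$. Its {\em spectrum} is then the list of jumps of the filtration induced by $V_\bullet$ on $E_0$. Cohomologically tame functions and $M$-tame functions are tame in this sense, and so are convenient nondegenerate polynomials and Laurent polynomials [Sab1], [NS], [DoSa].

Choose a smooth projective compactification $X$ of $U$ such that $D=X\setminus U$ is a simple normal crossing divisor and $f$ extends to a morphism $X\to\ppit^1$. Let $P$ be its pole divisor. A hat will denote $\theta$-adic completion.

\begin{lemma}\label{lem:split}
Let ${\cal A}^p\subset\Omega^p_X(*D)$ be coherent sheaves, equal to $\Omega^p_U$ on $U$, such that ${\cal A}^\bullet$ is stable under $d$ and $df\wedge$. Give ${\cal A}^\bullet[\theta]$ the differential $\theta d-df\wedge$. Then $\hit^n(X,{\cal A}^\bullet[\theta]/\theta^j)$ is the direct sum of $G_0/\theta^jG_0$ and of a part supported on $D$. The restriction map $\hit^n(X,{\cal A}^\bullet[\theta])\to G_0$ becomes surjective after completion.
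\end{lemma}
\begin{proof}
The Koszul complex is exact on $U\setminus\Sigma$. Hence the cohomology sheaves of ${\cal A}^\bullet[\theta]/\theta^j$ are supported on the disjoint union of $\Sigma$ and $D$, and the hypercohomology splits accordingly, compatibly with $j$. The part supported on $\Sigma$ can be computed on the affine variety $U$. In degree $n$ it is $G_0/\theta^jG_0$. Finally, all the modules $\hit^i(X,{\cal A}^\bullet[\theta])$ are of finite type, so their completions are the limits of the $\hit^i(X,{\cal A}^\bullet[\theta]/\theta^j)$.
\end{proof}

\subsection{$V$-filtration and logarithmic forms}

For $\alpha\in[0,1)\cap\qit$, let $\Omega_f^p(\alpha)$ be the sheaf of sections $\omega$ of $\Omega^p_X(\log D)(\lfloor\alpha P\rfloor)$ such that $df\wedge\omega$ is a section of $\Omega^{p+1}_X(\log D)(\lfloor\alpha P\rfloor)$. Put
$$K_0(\alpha)=\hit^n\big(X,(\Omega_f^\bullet(\alpha)[\theta],\theta d-df\wedge)\big).$$
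We use the following known results, which do not require tameness.

\begin{theorem}\label{th:hodge}
1. $K_0(\alpha)$ is free over $\cit[\theta]$, and restriction to $U$ identifies $K_0(\alpha)[\tau]$ with $G$.\\
2. The bundle on $\ppit^1$ obtained by gluing $\tau^nK_0(\alpha)$ and $V_\alpha G$ is a sum of line bundles ${\cal O}(p)$ with $0\leq p\leq n$. Its subbundle of slope $n$ is $H^0(X,\Omega^n_f(\alpha))\otimes{\cal O}(n)$.\\
3. The filtration induced by the $\tau^pK_0(0)$ on $\oplus_{0\leq\alpha<1}H_\alpha$ is, up to indexing, the Hodge filtration of a natural mixed Hodge structure. The semisimple part of the monodromy is an automorphism of this structure, and $N$ is a morphism of type $(-1,-1)$.
\end{theorem}

Points 1 and 2 are the description of the Kontsevich bundles in [SY, section 1.3], which rests on [ESY]. The chart at $\tau=0$ of these bundles is $V_\alpha G$ because the pole there is logarithmic, with residue eigenvalues in $[-\alpha,-\alpha+1)$. Point 3 is proved in [Sab2, sections 4 and 5] for the lattice generated by the Hodge filtration of the Gauss-Manin system. This lattice is identified with $K_0(0)$, up to a power of $\theta$, in [SY, part II and appendix].

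The elements of $H^0(X,\Omega^n_X(\log D))$ are called the {\em logarithmic $n$-forms} on $U$. They do not depend on $X$. For the first assertion below, compare [DiSa].

\begin{proposition}\label{prop:V}
The function $f$ is tame if and only if $G$ has rank $\mu$. In that case $G_0=K_0(\alpha)$ is free of rank $\mu$, we have $V_{<0}G\cap G_0=0$, and the logarithmic $n$-forms map isomorphically onto $V_0G\cap G_0$.
\end{proposition}
\begin{proof}
By point 1, the map $K_0(\alpha)\to G_0$ is injective, and each element of its cokernel $Q$ is killed by a power of $\theta$. By lemma \ref{lem:split} the map is surjective modulo $\theta$, so $Q=\theta Q$. If $f$ is tame, then $Q$ is of finite type, hence zero, and the rank is $\mu$. Conversely, suppose that the rank is $\mu$. Then the map is bijective modulo $\theta$. Since $G_0$ has no $\theta$-torsion, $\theta$ is injective on $Q$, and again $Q=0$.

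Now twist the bundle of point 2 by $-j$ times the point $\theta=0$. Its space of global sections becomes $V_\alpha G\cap\theta^{j-n}G_0$. For $j=n+1$ this space is zero, which gives $V_{\alpha-1}G\cap G_0=0$ for all $\alpha<1$. For $j=n$ and $\alpha=0$ it is $H^0(X,\Omega^n_X(\log D))$.
\end{proof}

\subsection{Duality}\label{sec:duality}

Let $F(u,x)=f(u)+\sum_{i=1}^rx_ig_i(u)$, where the $g_i$ are arbitrary regular functions on $U$, and let ${\cal O}=\cit\{x\}$. The sum of the local formal Brieskorn lattices of $F$ is
$$\hat{\cal G}_0=\bigoplus_{p\in\Sigma}\frac{\Omega^n_{(p,0)}[[\theta]]}{(\theta d_u-d_uF\wedge)\Omega^{n-1}_{(p,0)}[[\theta]]},$$
where $\Omega^\bullet_{(p,0)}$ denotes germs of holomorphic forms relative to $x$. It is free of rank $\mu$ over ${\cal O}[[\theta]]$, and its restriction to $x=0$ is $\hat G_0$. It carries the Gauss-Manin connection and K. Saito's higher residue pairing $S$, with values in ${\cal O}[[\theta]]$ (see [SaK], [ST]).

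The pairing $S$ is linear in its first argument and satisfies $S(b,a)(\theta)=S(a,b)(-\theta)$. Modulo $\theta$ it is the nondegenerate residue pairing. It is horizontal in the $x$ directions, and
\begin{equation}\label{eq:flat}
(\theta\partial_\theta+n)S(a,b)=S(\theta\nabla_{\partial_\theta}a,b)+S(a,\theta\nabla_{\partial_\theta}b).
\end{equation}
At $x=0$ it can be computed as follows [LLS, section 2]. Represent $a$ and $b$ by smooth forms which are closed for $\bar\partial+\theta\partial-df\wedge$ and have compact support near $\Sigma$. Let $b^*$ be $(-1)^pb(-\theta)$ in holomorphic degree $p$. Then $S(a,b)=\int a\wedge b^*$, up to a nonzero constant depending only on $n$.

\begin{proposition}\label{prop:S}
If $f$ is tame, then $S(G_0,G_0)\subset\cit[\theta]$, and the determinant of $S$ in a basis of $G_0$ is a nonzero constant.
\end{proposition}
\begin{proof}
Put ${\cal B}^\bullet=\Omega_f^\bullet(0)$ and ${\cal A}^\bullet={\cal B}^\bullet(-D)$. Since ${\cal B}^\bullet$ is stable under multiplication by logarithmic forms, lemma \ref{lem:split} applies to both. Moreover ${\cal A}^p\wedge{\cal B}^q\subset\Omega_X^{p+q}$. On Dolbeault representatives, the formula $\int_Xa\wedge b^*$ therefore defines a pairing with values in $\cit[\theta]$ between $\hit^n(X,{\cal A}^\bullet[\theta])$ and $K_0(0)=G_0$.

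Since $K_0(0)\to G_0$ is bijective, the limit over $j$ of the parts supported on $D$ is zero for ${\cal B}^\bullet$. Thus, modulo any $\theta^j$, each $b\in G_0$ has a representative supported near $\Sigma$. It follows that the above pairing is, up to the constant, $S(a_{|U},b)$.

By lemma \ref{lem:split}, the classes $a_{|U}$ form a submodule of rank $\mu$ of $G_0$. So the matrix of $S$ in a basis of $G_0$ has rational entries, without pole at $0$. By (\ref{eq:flat}), it satisfies a linear differential system which has no singular point on $\cit^*$. Its entries are therefore polynomials. Its determinant satisfies a first order equation of the same kind and is nonzero at $0$, so it vanishes nowhere.
\end{proof}

\section{The Birkhoff problem in family: the tame case}

In this section $f$ is tame. A {\em solution} of the Birkhoff problem is a basis $\epsilon^o$ of $G_0$ in which the matrix of $\theta^2\nabla_{\partial_\theta}$ is $B_0+\theta B_\infty$, with $B_0$ and $B_\infty$ constant. We call it {\em metric} if the matrix of $S$ is constant. We call it {\em spectral} if the eigenvalues of $B_\infty$ are the spectrum of $f$. All the $V$-solutions of [DoSa] and [D1] are spectral.

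A nonzero $\cit$-linear combination $\zeta$ of the $\epsilon_i^o$ is {\em homogeneous of degree $\alpha$} if $B_\infty\zeta=\alpha\zeta$. It is {\em primitive} if its class generates $E_0$ over the Jacobian algebra. This means that the class vanishes at no point of $\Sigma$.

\subsection{$V^+$-solutions}

\begin{proposition}\label{prop:birkhoff}
There is a metric and spectral solution, canonical up to a constant change of basis, for which $B_\infty$ is diagonalizable. If $\alpha_1$ is the smallest spectral number, every nonzero element of $V_{\alpha_1}G\cap G_0$ is homogeneous of degree $\alpha_1$ for this solution.
\end{proposition}
\begin{proof}
Let $L=gr^VG_0$. This is a graded $\cit[\theta]$-lattice in $H=\oplus_\beta H_\beta$, concentrated in degrees $\geq0$. Deligne's splitting [De, 1.2.11] of the Hodge filtration of theorem \ref{th:hodge} is functorial. It therefore gives a graded subspace $I'\subset L$ such that $L=\cit[\theta]\otimes I'$ and $\theta NI'\subset I'$.

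We first make this splitting compatible with $S$. By proposition \ref{prop:S}, $S$ extends to a nondegenerate pairing on $\check G$. By (\ref{eq:flat}), $S(H_\alpha,H_\beta)\subset\cit\theta^{\alpha+\beta-n}$, this space being read as zero if the exponent is not an integer, and $\theta N$ is self-adjoint. A homogeneous basis of $L$ lifts to a basis of $G_0$, and it is also a basis of $\check G$. Taking leading terms, we see that $S(L,L)\subset\cit[\theta]$ and that the determinant of $S$ on $L$ is a nonzero constant.

Let $S_0$ be the sesquilinear form on $L$ which is equal on $I'$ to the constant term of $S$. Write $S(a,b)=S_0(Aa,b)$. The operator $A$ is $\cit[\theta]$-linear, preserves degrees, and is the identity modulo $\theta$. Hence it is unipotent. It is self-adjoint for $S_0$. It commutes with $\theta N$, because $\theta N$ is self-adjoint for both forms. The unipotent operator $A^{-1/2}$ is a polynomial in $A$ and has the same properties. Thus $I=A^{-1/2}I'$ satisfies
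$$L=\cit[\theta]\otimes I,\qquad NI\subset\tau I,\qquad S(I,I)\subset\cit.$$

Put $G_\infty=I[[\tau]]\subset\check G$. It is stable under $\theta\nabla_{\partial_\theta}$. We have $H=L\oplus\tau I[\tau]$, and $\tau G_\infty$ contains every series with only negative degrees. Descending induction on the degree gives $\check G=G_0\oplus\tau G_\infty$.

Let $(v_i)$ be a homogeneous basis of $I$. Its degrees $\alpha_i$ are the spectral numbers. Let $\epsilon_i^o$ be the unique element of $G_0\cap(v_i+\tau G_\infty)$. Its leading term is $v_i$, so $\epsilon^o$ is a basis of both $G_0$ and $G_\infty$. Finally
$$(\theta\nabla_{\partial_\theta}-\alpha_i)\epsilon_i^o\in\tau(G_0\cap G_\infty),\qquad S(\epsilon_i^o,\epsilon_j^o)\in\cit[\theta]\cap\cit[[\tau]]=\cit,$$
and $V_{\alpha_1}G\cap G_0$ is spanned by the $\epsilon_i^o$ with $\alpha_i=\alpha_1$.
\end{proof}

\subsection{Extension to a deformation}

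Let $F$ be as in section \ref{sec:duality}. No condition is imposed on the growth of the $g_i$.

\begin{proposition}\label{prop:family}
Every metric solution $\epsilon^o$ extends uniquely to a basis $\epsilon$ of $\hat{\cal G}_0$ in which the matrix of $\nabla$ is
\begin{equation}\label{eq:normal}
\Big(\frac{B_0(x)}{\theta}+B_\infty\Big)\frac{d\theta}{\theta}+\sum_{i=1}^r\frac{C^{(i)}(x)}{\theta}dx_i,
\end{equation}
with $B_0(x)$ and $C^{(i)}(x)$ holomorphic near $0$. The matrix of $S$ in this basis is constant.
\end{proposition}
\begin{proof}
{\em The local basis.} Apply M. Saito's theorem at each critical point ([SaM], see also [He, chapter 11]). It gives a basis $e$ of $\hat{\cal G}_0$ in which $\nabla$ has the form (\ref{eq:normal}), with other holomorphic matrices. Write $\epsilon^o=e_{|x=0}R$ with $R\in GL_\mu(\cit[[\theta]])$, and put $T=R^{-1}$.

The connection $\hat G_0[\tau]$ is a sum of regular connections twisted by the $e^{-f(p)/\theta}$. Hence $R$ and $T$ are formal solutions of meromorphic linear systems whose slopes are $0$ or $1$. Such solutions are Gevrey of order one [R]. In other words, if
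$$\|Y\|_\rho=\sum_l\|Y_l\|\frac{\rho^l}{l!}\qquad\mbox{for }Y=\sum_{l\geq0}Y_l\theta^l,$$
we can fix $\rho>0$ such that $\|R\|_\rho$ and $\|T\|_{2\rho}$ are finite. The matrix series with $\|Y\|_\rho<\infty$ form a Banach algebra.

Let $\tau\Lambda$ be the $dx$ part of the matrix of $\nabla$ in the basis $e$. Let $\Psi$ be the solution of $d_x\Psi=\tau\Psi\Lambda$ with $\Psi_{|x=0}=1$. Write $\Psi^{\pm1}=\sum_{j\geq0}\Psi^\pm_j(x)\tau^j$. Integration along rays gives $\Psi^\pm_0=1$ and $\|\Psi_j^\pm\|\leq\delta^j/j!$, where $\delta$ is a constant multiple of $|x|$.

{\em The formal solution.} We compute with matrices over $\cit((\theta))[[x]]$, and $[\ ]_+$ denotes the part of degree $\geq0$ in $\theta$. The frame $e\Psi^{-1}R$ is horizontal in $x$ and extends $\epsilon^o$. In this frame the matrices of $\theta\nabla_{\partial_\theta}$ and of $S$ are therefore the same as in $\epsilon^o$.

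A basis $\epsilon=eQ$ with $Q_{|x=0}=R$ differs from this frame by the matrix $\Xi=T\Psi Q$. If (\ref{eq:normal}) holds, then $d_x\Xi=\tau\Xi\sum C^{(i)}dx_i$, and so
\begin{equation}\label{eq:fact}
[T\Psi Q]_+=1.
\end{equation}
By induction on the degree in $x$, this equation has a unique solution $Q$ with entries in $\cit[[x,\theta]]$.

Conversely, for this $Q$ the entries of $\Xi-1$ lie in $\tau\cit[\tau][[x]]$. Modulo such entries, the matrices of $\nabla_{\partial_{x_i}}$, $\theta\nabla_{\partial_\theta}$ and $S$ in the basis $eQ$ are $0$, $B_\infty$ and a constant matrix. Computing the same matrices from $e$ and $Q$, we see that the first two have at most a simple pole in $\theta$ and that the third has none. This proves (\ref{eq:normal}) and the constancy of $S$, formally in $x$. It remains to show that $Q$ has entries in ${\cal O}[[\theta]]$.

{\em Convergence.} Put $Y=[\Psi Q]_+$, so that $Q=[\Psi^{-1}Y]_+$. Then
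$$\Psi Q=Y+\sum_{k\geq1,\ l\geq0}W_{kl}Y_l\tau^k,\qquad W_{kl}=\sum_{j=0}^l\Psi^+_{k+l-j}\Psi_j^-,$$
and $\|W_{kl}\|\leq(2\delta)^{k+l}/(k+l)!$. Equation (\ref{eq:fact}) becomes
$$Y+\sum_{k\geq1,\ l\geq0}R\,[T\tau^k]_+W_{kl}Y_l=R.$$
The inequality $(j+k)!\leq2^{j+k}j!\,k!$ gives $\|[T\tau^k]_+\|_\rho\leq k!\,\rho^{-k}\|T\|_{2\rho}$. Also $\|Y_l\|\leq l!\,\rho^{-l}\|Y\|_\rho$. So the term of index $(k,l)$ is an operator in $Y$ of norm at most $\|R\|_\rho\|T\|_{2\rho}(2\delta/\rho)^{k+l}$.

For small $x$ the sum of these operators is holomorphic in $x$ and has norm $<1$. The Neumann series gives a solution $Y(x)$ which is holomorphic with values in our Banach algebra. Its Taylor series is the formal solution, because $W_{kl}$ vanishes to order $k+l$ at $x=0$. Finally each series $Q_l=\sum_j\Psi_j^-Y_{l+j}$ converges normally for $\delta\leq\rho/2$.
\end{proof}

\section{Application to the construction of Frobenius manifolds}

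\subsection{Frobenius manifolds and Laurent polynomials}

We now take $r=\mu$ and choose the $g_i$ so that they form a basis of the Jacobian algebra. Then $F$ is a universal unfolding, with base $\tilde M=(\cit^\mu,0)$. The Kodaira-Spencer map identifies the tangent sheaf of $\tilde M$ with the sum of the Jacobian algebras of $F$ at the points $(p,0)$. This defines a product and an Euler field ${\cal E}$, which is the class of $F$.

\begin{proposition}\label{prop:frob}
Let $f$ be tame, and let $\zeta$ be primitive and homogeneous of degree $\alpha$ for a metric solution. Then $\tilde M$, with this product and this Euler field, is a Frobenius manifold. Its metric $g$ satisfies $Lie_{\cal E}\,g=(2-n+2\alpha)g$. Up to isomorphism, it does not depend on the $g_i$.
\end{proposition}
\begin{proof}
Proposition \ref{prop:family} gives a $trTLEP(n)$-structure, hence a Frobenius type structure on $\hat{\cal G}_0/\theta\hat{\cal G}_0$ [HeMa, theorem 4.2]. Its Higgs field is multiplication by $-\sum g_idx_i$, and $B_0(x)$ is multiplication by $F$. The flat extension of $\zeta$ is an eigenvector of $B_\infty$, and its period map $\partial_{x_i}\mapsto g_i\zeta$ is an isomorphism. Transport by this map gives the Frobenius structure ([Sab3, VII.3], [HeMa, theorem 4.5]).

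Two choices of the $g_i$ give two miniversal unfoldings of the germ of $f$ along $\Sigma$. They are isomorphic by a map which is the identity over $x=0$. This map preserves $\hat{\cal G}_0$, $\nabla$ and $S$. By uniqueness in proposition \ref{prop:family}, it also preserves $\epsilon$.
\end{proof}

\begin{theorem}\label{th:log}
Let $f$ be a tame function on $U$, and let $\omega$ be a logarithmic $n$-form which vanishes at no critical point of $f$. Then:\\
1. the class of $\omega$ is primitive and homogeneous of degree $0$ for the canonical solution;\\
2. $\tilde M$ is a Frobenius manifold with $Lie_{\cal E}\,g=(2-n)g$, which depends only on $f$ and $\omega$.
\end{theorem}
\begin{proof}
By proposition \ref{prop:V}, the smallest spectral number is $0$ and the class of $\omega$ lies in $V_0G\cap G_0$. Apply propositions \ref{prop:birkhoff} and \ref{prop:frob}.
\end{proof}

On $(\cit^*)^n$, the logarithmic $n$-forms are the multiples of $du/u=du_1/u_1\wedge\cdots\wedge du_n/u_n$. We obtain:

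\begin{corollary}\label{cor:torus}
The base of the universal unfolding of any tame Laurent polynomial carries a canonical Frobenius structure. The spectral number $0$ is simple, and the primitive section $du/u$ is, up to a scalar, the only homogeneous section of degree $0$.
\end{corollary}

\begin{example}\rm
Let $f=(s-t)^3+t^2$, with $s=u_1+u_1^{-1}$ and $t=u_2+u_2^{-1}$. One of its face polynomials is $(u_1-u_2)^3$, so $f$ is degenerate. Its critical scheme is defined by
$$(u_1^2-1)(s-t)^2=(u_2^2-1)(2t-3(s-t)^2)=0,$$
whence $\mu=4+8+8+8=28$. (Kouchnirenko's number is $36$.)

A generic fibre $C$ is a connected fourfold cover of a once punctured elliptic curve. It has twelve branch points, each with two preimages, so $\chi(C)=-28$. Since $C$ has positive genus, no nontrivial monomial is constant on it, and $H^1(U)\to H^1(C)$ is injective. Thus $H^*(U,C)$ is concentrated in degree $2$ and has dimension $28$. By proposition \ref{prop:V}, $f$ is tame, and the corollary applies.
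\end{example}

\begin{remark}\rm
If the logarithmic $n$-forms have no common zero on $U$, a generic one satisfies the hypothesis of theorem \ref{th:log}. The theorem then applies to every tame function on $U$. This is the case for all smooth closed subvarieties of a torus. It is also the case for all affine curves other than $\cit$; compare the Frobenius structures on Hurwitz spaces of [Du].
\end{remark}

\subsection{Frobenius manifolds and polynomials}

Let now $f$ be a convenient nondegenerate polynomial on $\cit^n$, and let $\phi$ be its Newton degree. There is no nonzero logarithmic $n$-form. The Newton filtration is equal to the $V$-filtration ([Sab1, theorem 12.1], [DoSa, section 4]): the space $V_\alpha G\cap G_0$ is spanned by the classes of the $\theta^ju^mdu/u$ with $j\geq0$, all $m_i\geq1$ and $j+\phi(u^m)\leq\alpha$.

\begin{proposition}\label{prop:generic}
If no critical point of $f$ lies on a coordinate hyperplane, the canonical solution has a primitive homogeneous section. This applies to $f+\ell$ for any convenient nondegenerate $f$ and a generic linear form $\ell$.
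\end{proposition}
\begin{proof}
Some monomial form has a nonzero class in $V_{\alpha_1}G\cap G_0$, and $j=0$ for this form because $\alpha_1$ is minimal. It is homogeneous by proposition \ref{prop:birkhoff}, and it is primitive by hypothesis. For the last assertion, note that nondegeneracy is an open condition, and that the image of the coordinate hyperplanes under the gradient of $f$ has dimension $<n$.
\end{proof}

For $n=1$, the form $du$ always has minimal degree. In all other dimensions the genericity hypothesis cannot be removed.

\begin{theorem}\label{th:counter}
For every $n\geq2$, there is a convenient nondegenerate polynomial on $\cit^n$ such that no spectral solution of the Birkhoff problem has a primitive homogeneous section.
\end{theorem}

In particular, for such a solution the conditions (EC) and (GC) of [HeMa] cannot hold together, whatever the deformation $F$ and the form $\zeta$.

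Adding the square of a new variable adds $1/2$ to $\theta\nabla_{\partial_\theta}$ and to the spectrum, and changes nothing else. So it is enough to treat $n=2$. In the rest of this section the coordinates on $\cit^2$ are $(x,y)$, and
$$f=a(x)+c(x)y^2+x^{11}y^4,$$
$$c=1+c_1x+\cdots+c_5x^5,\qquad a=x^k+\sum_{s=1}^et_sx^{l_s}.$$
We assume that
\begin{equation}\label{eq:gaps}
l_1\geq11,\qquad l_{s+1}\geq l_s+5,\qquad k\geq2l_e,\qquad k\mbox{ is even and prime to }11.
\end{equation}
The origin is a critical point. We shall choose $c$ so that all the homogeneous sections except nine vanish at $(0,0)$ or at $(1,0)$, whatever $a$ may be. We shall then use $a$ to place critical points at $(1,0)$ and on the zero sets of the nine others.

\subsubsection{The spectrum}

The Newton boundary has vertices $w_1=(0,2)$, $w=(11,4)$ and $w_2=(k,0)$. Its two face polynomials $f_1=y^2+x^{11}y^4$ and $f_2=x^k+x^{11}y^4$ are binomials, so $f$ is convenient and nondegenerate. The Newton degree of $\omega_{i,m}=x^iy^m\frac{dx}x\wedge\frac{dy}y$ is the maximum of
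$$L_1(i,m)=\frac m2-\frac i{11},\qquad L_2(i,m)=\frac m4+\frac{i-11m/4}k.$$
Let $\Pi_\sigma$ be the set of lattice points in the open parallelogram spanned by $w_\sigma$ and $w$:
$$\Pi_1=\{1\leq i\leq10,\ 0<m-4i/11<2\},$$
$$\Pi_2=\{1\leq m\leq3,\ 0<i-11m/4<k\}.$$

\begin{lemma}
The spectrum consists of $1$ and of the values of $L_\sigma$ on $\Pi_\sigma$, for $\sigma=1,2$. These numbers are pairwise distinct modulo $\zit$.
\end{lemma}
\begin{proof}
In $E_0$ we have $x\partial_xf\cdot\omega_{i,m}=0$ for $i\geq0$, $m\geq1$, and $y\partial_yf\cdot\omega_{i,m}=0$ for $i\geq1$, $m\geq0$. Pass to the Newton graded space. For $v$ in the open cone spanned by $w_\sigma$ and $w$, these relations kill $\omega_{v+w}$ and $\omega_{v+w_\sigma}$. For $v\neq0$ on a coordinate axis they kill $\omega_{v+w}$. They then kill $\omega_{jw}$ for $j\geq2$.

Since $w$ is a primitive vector, the remaining exponents are $w$ and the points of $\Pi_1\cup\Pi_2$. Their number is $3k+21$, which is $\mu$ by [K]. So they give a basis. The last assertion is seen by reducing $22L_1=11m-2i$ modulo $22$ and $4kL_2=(k-11)m+4i$ modulo $4k$. Note that only the values of $L_1$ have a denominator divisible by $11$.
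\end{proof}

Thus $H_\beta=\cit v_\beta$ is a line for each spectral number $\beta$. Every $\cit[[\tau]]$-lattice of $\check G$ which is stable under $\theta\nabla_{\partial_\theta}$ has the form $\oplus_\beta\tau^{n_\beta}\cit[[\tau]]v_\beta$. If it is generated by a solution, the eigenvalues of $B_\infty$ are the $\beta-n_\beta$. So all spectral solutions generate the same lattice $G_\infty=\oplus_\beta\cit[[\tau]]v_\beta$. Their homogeneous sections are the multiples of the $\zeta_\beta$, where $\zeta_\beta$ is the unique element of $G_0\cap(v_\beta+\tau G_\infty)$.

The involution $y\mapsto-y$ acts on $\omega_{i,m}$ by $(-1)^m$ and preserves each line $\cit\zeta_\beta$. The even $\zeta_\beta$ are represented by forms divisible by $y$, so they vanish at the origin. We need only consider the odd ones. Their number is that of the points of $\Pi_1\cup\Pi_2$ with $m$ odd. These points are
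$$(1,1),\ (2,1);\quad(3,3),\ldots,(8,3);\quad(9,5),\ (10,5)\qquad\mbox{in }\Pi_1,$$
$$(3,1),\ldots,(k+2,1);\quad(9,3),\ldots,(k+8,3)\qquad\mbox{in }\Pi_2.$$

\subsubsection{Formal integrals}

We detect the $\zeta_\beta$ by means of $\Gamma$-series, in the manner of [GKZ]. Write $(i,m)=\lambda w_\sigma+\lambda'w$ and put
$$I_\sigma(\omega_{i,m})=\Gamma(\lambda)\Gamma(\lambda')\theta^{\lambda+\lambda'}$$
if $m$ is odd and $\lambda,\lambda'\notin\zit$. Put $I_\sigma(\omega_{i,m})=0$ otherwise. For odd $m$, the second case occurs only when $\sigma=1$ and $11$ divides $i$. The relation $\Gamma(\lambda+1)=\lambda\Gamma(\lambda)$ shows that $I_\sigma$ kills the image of $\theta d-df_\sigma\wedge$, and that $\partial_\tau I_\sigma(\omega_{i,m})=-I_\sigma(f_\sigma\omega_{i,m})$.

Every monomial of $f-f_\sigma$ satisfies $L_\sigma<1$. Hence
$$\Phi_\sigma(\omega)=I_\sigma\big(e^{-\tau(f-f_\sigma)}\omega\big)$$
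is a well defined Laurent series in a root of $\tau$, and $\Phi_\sigma$ is a horizontal linear form on $\check G$. In particular $\Phi_\sigma(v_\beta)\in\cit\theta^\beta$.

If $(i,m)\in\Pi_\sigma$ and $m$ is odd, the leading exponent of $\Phi_\sigma(\omega_{i,m})$ is $\beta=L_\sigma(i,m)$. So $\Phi_\sigma(v_\beta)\neq0$. By counting, these are all the odd $v_\beta$. The exponents occurring in $\Phi_1$ have a denominator divisible by $11$, and those occurring in $\Phi_2$ do not.

Call $\theta^\gamma$ {\em negligible} if $\gamma+j$ is a spectral number for some integer $j\geq1$, and write $\equiv$ for equality up to negligible terms. We have obtained the following criterion.

\begin{center}
{\em An odd element $\zeta$ of $G_0$ is a multiple of $\zeta_\beta$ if and only if\\ $(\Phi_1+\Phi_2)(\zeta)\equiv C\theta^\beta$ for some constant $C$.}
\end{center}

We now compute $\Phi_1$. Denote by $\{h\}_j$ the coefficient of $x^j$ in a series $h$, and by $[h]_{\geq j}$ the sum of its terms of degree $\geq j$. The binomial formula gives
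\begin{equation}\label{eq:phi1}
\Phi_1(\omega_{i,m})=\sum_{j\geq i,\ 11\nmid j}\Gamma\Big(\frac j{11}\Big)\Gamma\Big(\frac m2-\frac{2j}{11}\Big)\{c^{\frac{2j}{11}-\frac m2}\}_{j-i}\ \theta^{\frac m2-\frac j{11}}+\cdots
\end{equation}
The dots stand for the terms which involve $a$. Since $l_1\geq11$, their exponents are at most $L_1(i,m)-2$. They will be negligible wherever we use this formula.

For $\Phi_2$, put $J_0(x^\nu)=\Gamma(\nu/k)\theta^{\nu/k}$ and $J(h)=J_0(e^{-\tau(a-x^k)}h)$, where $4\nu$ is an odd integer. Then $J(x^{\nu+1}a')=\nu\theta J(x^\nu)$, and
\begin{equation}\label{eq:phi2}
\Phi_2(\omega_{i,m})=\sum_{h\geq0}\frac{(-1)^h}{h!}\Gamma\Big(\frac{m+2h}4\Big)\theta^{\frac{m-2h}4}J\big(x^{i-\frac{11(m+2h)}4}c^h\big).
\end{equation}
Each term is a multiple of some $\theta^{m'/4+\nu/k}$, where $m'=m-2h$ and $\nu+11m'/4\in\zit$. It is negligible exactly when $\lfloor m'/4\rfloor+\lfloor\nu/k\rfloor<0$. Moreover $\nu\leq i-11m/4$, because $\deg c\leq5$.

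For $p,q\in x\cit[x]$, put $\omega(p,q)=(p+qy^2)\frac{dx}x\wedge dy$. If $\deg p\leq k+2$ and $\deg q\leq k+8$, it follows that
\begin{equation}\label{eq:pq}
\begin{split}
\Phi_2(\omega(p,q))\equiv{}&\Gamma(\tfrac34)\,\theta^{3/4}J\big(x^{-33/4}[q]_{\geq9}\big)\\
&+\Gamma(\tfrac14)\,\theta^{1/4}J\big(x^{-11/4}[p-\tfrac14x^{-11}cq]_{\geq3}\big).
\end{split}
\end{equation}

\subsubsection{The choice of $c$}

We impose $c(1)=0$ and, for $h=1,2,3,4$,
\begin{equation}\label{eq:c}
\frac8{15}\Big(1+\frac3{22}c_1\Big)\{c^{15/22}\}_{h-1}+\frac{16}{19}\{c^{19/22}\}_h=1+c_1+\cdots+c_h.
\end{equation}
For $h=1$ this gives $c_1=-7/3$. For $h\geq2$ the left side is $\frac8{11}c_h$ plus a polynomial in $c_1,\ldots,c_{h-1}$. So (\ref{eq:c}) determines $c_2$, $c_3$ and $c_4$, and then $c(1)=0$ determines $c_5$. We fix this polynomial $c$.

\begin{lemma}\label{lem:face2}
For every $a$ satisfying (\ref{eq:gaps}), each odd $\zeta_\beta$ attached to a point of $\Pi_2$ vanishes at $(0,0)$ or at $(1,0)$.
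\end{lemma}
\begin{proof}
For $3\leq i\leq k+2$, the series $\Phi_1(\omega_{i,1})$ is negligible. By (\ref{eq:pq}), the nonnegligible parts of the $\Phi_2(\omega_{i,1})$ form an invertible triangular system in the $\theta^{L_2(i,1)}$. So the $\zeta_\beta$ attached to the points $(i,1)$ are combinations of these forms. They vanish at the origin.

For $9\leq i\leq k+8$, put $\rho_i=\omega\big(\frac14[x^{i-11}c]_{\geq3}+r_i,\ x^i\big)$, where
$$r_i=\frac2{15}\{c^{15/22}\}_{12-i}\Big(x+\frac3{22}c_1x^2\Big)+\frac4{19}\{c^{19/22}\}_{13-i}\ x^2.$$
The only nonnegligible terms of $\Phi_1(\omega_{i,3})$ are those with $j=12$ and $j=13$ in (\ref{eq:phi1}). Their $\Gamma$-factors are $-2/15$ and $-4/19$ times the leading coefficients of $\Phi_1(\omega_{1,1})$ and $\Phi_1(\omega_{2,1})$. The term $r_i$ cancels them. Together with (\ref{eq:pq}), this gives
$$\Phi_1(\rho_i)\equiv0,\qquad\Phi_2(\rho_i)\equiv\Gamma(\tfrac34)\,\theta^{3/4}J(x^{i-33/4}).$$
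For $0<\nu<k$, the condition $k\geq2l_e$ gives, up to negative powers of $\theta$,
$$J(x^\nu)=\Gamma\Big(\frac\nu k\Big)\theta^{\nu/k}-\sum_st_s\,\Gamma\Big(\frac{\nu+l_s}k\Big)\theta^{(\nu+l_s-k)/k}.$$
If $\nu<l_e$, only the first term has a positive exponent. Hence the $\zeta_\beta$ attached to $(i,3)$ is a combination of $\rho_i$ and of the $\rho_{i+l_s-k}$ with $i+l_s-k\geq9$. By (\ref{eq:gaps}), at most one of these indices lies in $\{9,\ldots,13\}$.

For $i\geq13$, the form $\rho_i$ vanishes at the origin. For $i\geq14$ it is $\omega(\frac14x^{i-11}c,x^i)$, which also vanishes at $(1,0)$. For $9\leq i\leq12$, its coefficient at $(1,0)$ is $r_i(1)-\frac14(1+c_1+\cdots+c_{13-i})$, which is zero by (\ref{eq:c}). So $\zeta_\beta$ vanishes at $(1,0)$ if one of its indices lies in $\{9,\ldots,12\}$, and it vanishes at the origin otherwise.
\end{proof}

\subsubsection{The choice of $a$}

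On the curve $y^2=-c(x)/(2x^{11})$, $x\neq0$, we have $\partial_yf=0$. A point of this curve is critical if and only if
\begin{equation}\label{eq:crit}
xa'(x)=b(x),\qquad\mbox{where }b=\tfrac14x^{-11}(2xcc'-11c^2).
\end{equation}
The curve passes through $(1,0)$.

\begin{lemma}\label{lem:face1}
The section attached to $(2,1)$ vanishes at the origin. For each of the nine other odd $\zeta_\beta$ attached to $\Pi_1$, there is a number $z_\beta\neq0$, independent of $a$, with the following property. If (\ref{eq:crit}) holds at $x=z_\beta$, then $\zeta_\beta$ vanishes at a critical point.
\end{lemma}
\begin{proof}
Put
$$\kappa_i=\omega_{i,5}+\omega\Big(\frac{x^{i-10}a'}{55-4i},0\Big)\quad(i=9,10),$$
$$\kappa_i'=\theta\omega_{i,1}+\omega\Big(\frac{4x^{i+1}a'}{11-4i},0\Big)\quad(i=1,2),$$
and consider the twelve elements
\begin{equation}\label{eq:list}
\kappa_9,\ \kappa_{10},\quad\kappa'_1,\ \kappa'_2,\quad\omega_{3,3},\ldots,\omega_{8,3},\quad\omega_{1,1},\ \omega_{2,1}.
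\end{equation}
Their images under $\Phi_2$ are negligible. For the last eight this is (\ref{eq:pq}). For the first four, the terms $h\geq1$ of (\ref{eq:phi2}) are negligible, and the terms $h=0$ cancel because $J(x^{\nu+1}a')=\nu\theta J(x^\nu)$.

Their images under $\Phi_1$ have the leading exponents
$$\tfrac{37}{22},\ \tfrac{35}{22},\quad\tfrac{31}{22},\ \tfrac{29}{22},\quad\tfrac{27}{22},\ \tfrac{25}{22},\ldots,\tfrac{17}{22},\quad\tfrac9{22},\ \tfrac7{22}.$$
These are all the nonnegligible exponents $\leq37/22$ which can occur in $\Phi_1$. The terms involving $a$ or $a'$ have negative exponents. We thus have an invertible triangular system which depends only on $c$.

Hence the $\zeta_\beta$ attached to $(i,m)$, suitably normalized, is the corresponding element of (\ref{eq:list}) plus a combination of the later ones, with coefficients independent of $a$. In particular, the one attached to $(2,1)$ is $x\,dx\wedge dy$. If $(i+1,m)\in\Pi_1$, formula (\ref{eq:phi1}) shows that the coefficient of the next element is
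\begin{equation}\label{eq:next}
\Big(\frac m2-\frac{2(i+1)}{11}\Big)c_1,
\end{equation}
a positive multiple of $c_1$.

Now reduce modulo $\theta$ and take the coefficient of $\frac{dx}x\wedge dy$. Replace $y^2$ by $-c/(2x^{11})$ and $xa'$ by $b$. The elements $\kappa_i$, $\kappa_i'$, $\omega_{i,3}$, $\omega_{i,1}$ become the Laurent polynomials
$$\frac{x^{i-22}}{55-4i}\Big((11-i)c^2+\frac12xcc'\Big),\qquad\frac{4x^ib}{11-4i},\qquad-\frac12x^{i-11}c,\qquad x^i.$$
In the order of (\ref{eq:list}), their valuations at $0$ are
$$-13,\ -12,\quad-10,\ -9,\quad-8,\ldots,-3,\quad1,\ 2.$$
So $\zeta_\beta$ becomes a nonzero Laurent polynomial $P_\beta$, which does not depend on $a$.

Write $P_\beta=Cx^j(1+\gamma x+\cdots)$. Only the first element of the combination and, when $(i+1,m)\in\Pi_1$, the next one contribute to $\gamma$. The first contributes a positive multiple of $c_1$ if $m=3$ or $5$, and zero if $m=1$. The next contributes a positive multiple of $c_1$, by (\ref{eq:next}) and because the two lowest coefficients have the same sign. Since $c_1\neq0$, we get $\gamma\neq0$ in all nine cases. Thus $P_\beta$ is not a monomial, and we take for $z_\beta$ one of its nonzero roots.
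\end{proof}

\noindent{\em Proof of theorem \ref{th:counter}.} Let $Z\subset\cit^*$ consist of $1$ and of the nine numbers $z_\beta$, and let $e$ be its cardinality. By Vandermonde's determinant, the vectors $(z^l)_{z\in Z}$ with $l\geq l_0$ span $\cit^e$ for every $l_0$. We can therefore choose $l_1,\ldots,l_e$ one after the other, and then $k$, so that (\ref{eq:gaps}) holds and the matrix $(z^{l_s})$ is invertible. Solve the linear system
$$kz^k+\sum_sl_st_sz^{l_s}=b(z)\qquad(z\in Z)$$
for the $t_s$. Then $(0,0)$ and $(1,0)$ are critical points, and (\ref{eq:crit}) holds at each $z_\beta$. The even $\zeta_\beta$ vanish at the origin. By lemmas \ref{lem:face2} and \ref{lem:face1}, each odd $\zeta_\beta$ also vanishes at a critical point. None of them is primitive.\qed

\section{Remarks on the general case}

\subsection{A tame polynomial without Frobenius structure}

Theorem \ref{th:counter} concerns spectral solutions. If nondegeneracy is replaced by tameness, one can exclude every Frobenius structure. The obstruction is elementary. Suppose that ${\cal E}=\sum d_is_i\partial_{s_i}$ in some coordinates, and that a nondegenerate metric satisfies $Lie_{\cal E}\,g=\lambda g$. Then $g(\partial_{s_i},\partial_{s_j})$ vanishes at the origin unless $d_i+d_j=\lambda$. So the weights $d_i$, counted with multiplicity, are symmetric about $\lambda/2$.

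\begin{theorem}\label{th:none}
For $n\geq3$, the polynomial
$$f=y(x^2-x)+(1-x)z^2+xz^3+u_4^2+\cdots+u_n^2$$
is tame. The base of its universal unfolding has no Frobenius structure with Euler field ${\cal E}$.
\end{theorem}
\begin{proof}
We may assume that $n=3$. The critical points are $(0,0,0)$, of type $A_1$, and $(1,0,0)$, of type $A_2$. So $\mu=3$, and both critical values are zero.

For $t\neq0$, the smooth affine surface $f=t$ is the union of a dense open set isomorphic to $(\cit\setminus\{0,1\})\times\cit$, of two lines over $x=0$, and of three lines over $x=1$. Its Euler characteristic is $4$. The fibres over $x=0$ and $x=1$ are reduced, so the loops around these values are killed and the first Betti number is zero. The second Betti number is therefore $3$. By proposition \ref{prop:V}, $f$ is tame.

The unfolding of the germ of $f$ along $\Sigma$ is the product of the unfoldings of $A_1$ and $A_2$. Its Euler field is linear, with weights $1,1,2/3$. These are not symmetric about any number.
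\end{proof}

\subsection{What remains}

{\bf Tameness.} It cannot be dropped from theorem \ref{th:log}, even if one asks only for a metric with $Lie_{\cal E}\,g=(2-n)g$. For $f=(u-1)^3$ on $\cit^*$, the weights are $1$ and $2/3$. They force $\lambda=5/3$, whereas $2-n=1$.\\

\noindent{\bf Other exponents.} The Birkhoff problem has in general many solutions which are not spectral. Proposition \ref{prop:frob} applies to all the metric ones. We do not know whether, for every convenient nondegenerate polynomial, one of them has a primitive homogeneous section. By theorem \ref{th:counter}, its exponents could not always be the spectrum at infinity. By theorem \ref{th:none}, a proof would have to use more than tameness.

\end{document}
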